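\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\hb}{\hat\beta}
\newcommand{\df}{\mathsf{df}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\hErr}{\widehat{\mathrm{Err}}}
\newcommand{\Crit}{\mathrm{Crit}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\gw}{wd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{argmin}

\title{Residual distribution and adaptive tuning of regularized M-estimators
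without Gaussian design or strong convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellec and Shen proposed to tune a regularized M-estimator by minimizing the
norm of its degrees-of-freedom adjusted residuals. Their guarantee requires a
Gaussian design, a strongly convex penalty, dimension $p=O(n)$ and
$K=o(\sqrt n)$ candidates. We prove that the same criterion works for any linear
transform of a design with independent sub-Gaussian entries, for arbitrary convex
penalties, and whenever $\log p=o(n)$ and $\log K=o(n)$. The noise is assumed
to have a fixed positive continuous density. There are three main results.
(i) Stein's formula for the degrees of freedom holds up to $o(n)$ outside an
event of exponentially small probability.
(ii) For estimators that stay away from interpolation and have bounded error, the
adjusted residuals are distributed like the prediction error at a new observation,
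which need not be normal.
(iii) Under finite noise variance, the criterion selects an asymptotically optimal
estimator among those that stay away from interpolation, which is an observable
condition. For strongly convex penalties and $p=O(n)$ this condition is automatic,
and infinite variance is allowed.
Counterexamples show that neither $o(n)$ can be replaced by $O(n)$, and that some
regularity of the noise is necessary.
\end{abstract}

\noindent\textbf{Keywords:} M-estimator, Adaptive tuning, Generalized
cross-validation, Universality, Degrees of freedom.

\section{Introduction}

We observe $y=X\beta^*+\eps\in\R^n$, where $\beta^*\in\R^p$ is unknown, the rows
$x_1,\dots,x_n$ of $X$ are centered with covariance $\Sigma$, and the noise $\eps$
is independent of $X$. A convex loss $\rho:\R\to\R$ and a convex penalty
$g:\R^p\to\R$ define the M-estimator
\begin{equation}\label{hbeta}
\hb\in\argmin_{b\in\R^p}\ \frac1n\sum_{i=1}^n\rho(y_i-x_i^\top b)+g(b).
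\end{equation}
The statistician would like to choose $(\rho,g)$ so that the out-of-sample error
$\Err=\|\Sigma^{1/2}(\hb-\beta^*)\|^2$ is small. Let $r=y-X\hb$, and let
$\psi=\rho'$ act componentwise. Bellec and Shen \cite{BS} proposed to minimize
\begin{equation}\label{crit}
\Crit(\rho,g)=\Big\|r+\frac{\df}{\tr V}\psi(r)\Big\|^2,
\qquad
\df=\sum_{i=1}^n\frac{\partial (x_i^\top\hb)}{\partial y_i},
\qquad
\tr V=\sum_{i=1}^n\frac{\partial \psi(r_i)}{\partial y_i}.
\end{equation}
The criterion uses neither $\Sigma$ nor the law of the noise. For the square loss,
$\tr V=n-\df$ and \eqref{crit} is generalized cross-validation. We write
\[
\hat\kappa=\df/\tr V,\qquad \hErr=(\Crit-\|\eps\|^2)/n .
\]
Since $\|\eps\|^2$ is the same for all candidates, minimizing $\Crit$ amounts to
minimizing $\hErr$.

It is proved in \cite{BS} that $\hErr\approx\Err$, and hence that the criterion
selects a near-optimal pair among $K$ candidates, when $X$ is Gaussian, $g$ is
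strongly convex and $p=O(n)$. For noise with $1+q$ moments, $q\in(0,1)$, the selection theorem
there requires $K=o(n^{q/(1+q)})$ and only considers candidates with
$\sum_i\psi'(r_i)\ge\eta n$. The authors name Gaussianity as their main
limitation, report simulations suggesting that Rademacher designs behave in the
same way, and leave open whether the restriction on $\sum_i\psi'(r_i)$ is needed.

\subsection{Contributions}

\begin{enumerate}
\item Our main result, Theorem~\ref{thm:main}, states that for all constants
$\eta,M>0$,
\begin{equation}\label{intro-main}
\max_{k\le K:\ \tr V_k\ge\eta n}
\big|\min(\hErr_k,M)-\min(\Err_k,M)\big|\to^{\P}0
\end{equation}
as soon as $\log p=o(n)$, $\log K=o(n)$ and the noise has finite variance. The design
may be discrete. The penalties need not be strongly convex, smooth or separable.
Nothing is assumed on $\beta^*$, on the condition number of $\Sigma$, or on the
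errors of the candidates. Corollary~\ref{cor:select} is the resulting selection
guarantee.

\item Theorem~\ref{thm:resid} shows that the adjusted residuals
$r_i+\hat\kappa\psi(r_i)$ have the distribution of $y_0-x_0^\top\hb$ for a new
observation $(x_0,y_0)$. Its proof uses an exponential version of Stein's formula,
Theorem~\ref{thm:stein}, which holds for every design matrix.

\item For strongly convex penalties and $p=O(n)$, Theorem~\ref{thm:strong} removes
the restriction on the candidates. With $1+q$ moments it allows
$\log K=o(n^{2q/(1+q)})$ in place of $K=o(n^{q/(1+q)})$.

\item Proposition~\ref{prop:sharp} shows that \eqref{intro-main} can fail if $\log p$
or $\log K$ is of order $n$, if the constraint on $\tr V_k$ or the truncation at $M$
is dropped, or if the noise is only assumed to have a continuous distribution.
\end{enumerate}

We consider a sequence of problems indexed by $n$. The dimension, $\beta^*$,
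$\Sigma$, the law of the design and the deterministic candidates
$(\rho_k,g_k)_{k\le K}$ may depend on $n$. A subscript $k$ refers to the $k$-th
candidate, and a maximum over an empty set is zero.

\begin{assumption}\label{as:main}
The following hold, with $\varsigma\ge1$, $\pi$, $\mathcal L$ and $\Lambda$ not depending on $n$.
\begin{enumerate}
\item[(a)] $x_i=\Sigma^{1/2}z_i$, where $\Sigma$ is invertible and $z_1,\dots,z_n$
are iid. The coordinates of $z_i$ are independent, have mean $0$ and variance $1$, and
satisfy $\E e^{tz_{ij}}\le e^{\varsigma^2t^2/2}$ for all $t$. Moreover $\log p=o(n)$.
\item[(b)] The $\eps_i$ are iid, independent of $X$, with a continuous density
$\pi:\R\to(0,\infty)$.
\item[(c)] The losses belong to a family $\mathcal L$ of convex differentiable functions
with $\rho(0)=0$ and $1$-Lipschitz derivative, such that
$\inf_{\rho\in\mathcal L}\rho(x)>0$ for each $x\neq0$. For some
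$\Lambda\in(0,\infty]$, we have $|\psi|\le\Lambda$ for all these losses and
$\E m(\eps_1)<\infty$, where $m(e)=1+|e|\min(|e|,\Lambda)$.
\item[(d)] Each penalty is convex and the minimum in \eqref{hbeta} is attained for all
$(y,X)$. We take $\hb$ to be the minimizer of smallest Euclidean norm.
\end{enumerate}
\end{assumption}

The moment condition asks for a finite variance if $\Lambda=\infty$, and for a finite
mean if $\Lambda<\infty$. For example, $\mathcal L$ may contain the square loss and
all Huber losses whose threshold exceeds a positive constant.

Our results are asymptotic and come without a rate. For Gaussian designs and strongly
convex penalties, the approximations in \cite{BS} have rate $n^{-1/2}$ and need neither
(b) nor the uniform lower bound in (c). We do not supersede them in these respects.

\subsection{Related works}

For Gaussian designs, risk estimates of the type \eqref{crit} are known for the Lasso
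\cite{MM,CMW}, for penalized M-estimators under strong convexity or sparsity
\cite{B23,BS}, and for unpenalized robust regression with $p/n\to\gamma<1$ \cite{BK}.
The related approximate leave-one-out criterion \cite{RM} is analyzed for nonsmooth
penalties in \cite{B25,Lin,B26}. The most general of these results is due to Bellec
\cite{B26}, who obtains the rate $n^{-1/2}$ for every strongly convex penalty, also in
single-index models. All three papers assume a Gaussian design and $p=O(n)$.

For non-Gaussian designs, generalized cross-validation is consistent for ridge
regression \cite{Patil}, and \cite{TB} contains a universality result for risk estimates
along primal--dual iterations for square-root ridge. The limiting risk itself is
characterized by El Karoui \cite{EK18} for ridge-penalized robust regression and by Han
and Shen \cite{HS} for several standard estimators. Zhang, Louart, Tiomoko and Liao
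\cite{ZLTL} characterize the law of the predictions when the data satisfy a Poincar\'e
inequality, the loss is $C^4$, $p\asymp n$, and the penalty is strongly convex or is the
$\ell_1$ norm. They allow dependent coordinates, which we do not, but a Poincar\'e
inequality excludes discrete designs. Their description is through population quantities,
whereas \eqref{crit} requires control of derivatives of the estimator at the observed data.
To our knowledge, \eqref{intro-main} for arbitrary convex penalties is new even when $X$
is Gaussian.

Several ideas in the proofs come from earlier work. The leave-one-out representation of a
residual through a proximal map goes back to \cite{EK13}. Small quadratic and Gaussian
linear perturbations of the objective are a standard device in spin glass theory, and are
combined with a leave-one-out argument in \cite{ZLTL}. We use Lindeberg's replacement
method as in \cite{Chat}. Passing from concentration of optimal values to properties of
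minimizers is the strategy of \cite{TAH,MM}. Regularity of the noise is used in
\cite{BK} to control $\tr V$ without strong convexity. The change of variables behind
Theorem~\ref{thm:stein} is a finite-dimensional relative of Ramer's formula \cite{Ramer}.
The ingredients that we have not found elsewhere are Lemma~\ref{lem:probe}, which
replaces strong convexity, the multiplicative comparison \eqref{onedim}, which gives the
range $\log p=o(n)$, and Proposition~\ref{prop:large}, which handles candidates with
large error.

\section{Derivatives of M-estimators and an exponential Stein formula}

Without strong convexity, the map $y\mapsto X\hb$ need not be Lipschitz. The first result
shows that \eqref{crit} is nevertheless well defined. It also replaces $\df$ and $\tr V$
by sums that involve no derivative. For a function $f$ of $\eps$ we write
$\partial_i=\partial/\partial\eps_i$.

\begin{theorem}\label{thm:stein}
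Suppose that Assumption~\ref{as:main}(b)--(d) holds, and fix any matrix $X$. Let
$f(\eps)$ be either $X(\hb-\beta^*)$ or $\psi(r)$. Then $\partial_if_i$ exists almost
everywhere and lies in $[0,1]$. For all $\delta,D>0$ there are a constant $c>0$ and a
continuous compactly supported function $\xi$, both depending only on $(\pi,\delta,D)$, such that
\begin{equation}\label{stein}
\P\Big(\|f\|\le D\sqrt n,\ \
\Big|\sum_{i=1}^n\partial_if_i-\sum_{i=1}^n\xi(\eps_i)f_i\Big|>\delta n\Big)\le5e^{-cn}.
\end{equation}
The same bound holds for $f=(\Psi(\eps_i-w_i))_{i\le n}$, where $\Psi$ is nondecreasing and
$1$-Lipschitz and $w\in\R^n$ is fixed.
\end{theorem}

For the two choices of $f$, the first sum in \eqref{stein} is $\df$ and $\tr V$
respectively. The function $\xi$ stands in for the score $-\pi'/\pi$ of Stein's formula
\cite{Stein}, which need not exist here. The second-order Stein formula of \cite{BZ}
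controls the variance of such a difference. The exponential tail in \eqref{stein} is what
permits $e^{o(n)}$ candidates.

\section{Distribution of the adjusted residuals}

Let $(x_0,\eps_0)$ be an independent copy of $(x_1,\eps_1)$, let
$y_0=x_0^\top\beta^*+\eps_0$, and let $\E_0$ denote expectation over this new observation
only. Define $\hat w\in\R^n$ by
\[
r_i+\hat\kappa\psi(r_i)=\eps_i-\hat w_i .
\]
This is to be compared with $y_0-x_0^\top\hb=\eps_0-x_0^\top(\hb-\beta^*)$. We call
$\varphi:\R^2\to\R$ a \emph{test function} if it is continuous, does not depend on $n$,
and satisfies $|\varphi(e,t)|\le C(m(e)+t^2)$ for some $C$.

\begin{theorem}\label{thm:resid}
Suppose that Assumption~\ref{as:main} holds and $\log K=o(n)$. For every test function
$\varphi$ and all $\eta,M>0$,
\[
\max_{k\le K:\ \tr V_k\ge\eta n,\ \Err_k\le M}
\Big|\frac1n\sum_{i=1}^n\varphi(\eps_i,\hat w_{ki})
-\E_0\varphi\big(\eps_0,x_0^\top(\hb_k-\beta^*)\big)\Big|\to^{\P}0 .
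\]
\end{theorem}

For a Gaussian design, $x_0^\top(\hb-\beta^*)$ is $N(0,\Err)$ given the data, in
agreement with the normal representation in \cite{BS}. In general it is not normal: with
a Rademacher design, $\hb=0$ and $\beta^*=(1,0,\dots,0)^\top$, it is a random sign. The
correction $\hat\kappa$ has the same form for all designs.

The choice $\varphi(e,t)=|e-t|$ shows that $\|r+\hat\kappa\psi(r)\|_1/n$ estimates
$\E_0|y_0-x_0^\top\hb|$. For the Huber loss with any convex penalty, this requires only
one moment of the noise.

\paragraph{Outline of the proof.}
We first add a small ridge term and a small Gaussian linear term to the objective. The
Gaussian term smooths the penalty, so that the fit responds linearly to one observation
whatever the law of its features. This gives
$r_1+\kappa\psi(r_1)\approx\eps_1-w$ for the perturbed estimator, with $\kappa$
deterministic and $w$ independent of $\eps_1$.

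Next we transfer this to all near-minimizers of the original objective. They all have
nearly the same vector $\psi(r)$. If we vary $y_1$ alone, then $\psi(r_1)$ vanishes when
$y_1$ equals the leave-one-out prediction at $x_1$. So $\psi(r)$ determines the predictions
at new points, and hence the out-of-sample error. This argument takes the place of strong
convexity. Finally, Theorem~\ref{thm:stein} identifies $\kappa$ with $\df/\tr V$.

\section{Adaptive tuning with arbitrary convex penalties}

For $\varphi(e,t)=t^2-2et$, the two quantities in Theorem~\ref{thm:resid} are $\hErr_k$
and $\Err_k$. This is not enough for selection, because the condition $\Err_k\le M$ is not
observable. A candidate with a very large error could still have a small criterion. The
main theorem rules this out.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{as:main} holds, $\E\eps_1^2<\infty$ and $\log K=o(n)$. Then
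\eqref{intro-main} holds for all $\eta,M>0$.
\end{theorem}

\begin{corollary}\label{cor:select}
In the setting of Theorem~\ref{thm:main}, let $\mathcal A=\{k\le K:\tr V_k\ge\eta n\}$ and
let $\hat k$ minimize $\Crit(\rho_k,g_k)$ over $\mathcal A$. For all $M,\delta>0$,
\[
\P\Big(\min_{k\in\mathcal A}\Err_k\le M,\quad
\Err_{\hat k}>\min_{k\in\mathcal A}\Err_k+\delta\Big)\to0 .
\]
\end{corollary}

For the square loss, the constraint reads $\df\le(1-\eta)n$. For the Lasso, $\df$ is the
rank of the submatrix of active columns \cite{TT}. Thus generalized cross-validation
tunes the Lasso optimally among the fits with at most $(1-\eta)n$ degrees of freedom,
provided the best of them has bounded error. No sparsity or restricted eigenvalue
condition is involved. The corollary applies equally to the group Lasso, to total
variation and nuclear norm penalties, and to collections that mix them.

\section{Strongly convex penalties and noise with infinite variance}

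We now return to the conditions on the penalty and the dimension used in \cite{BS}.

\begin{assumption}\label{as:strong}
For constants $\gamma,\mu_0,M_0>0$, we have $p\le\gamma n$ and
$\|\Sigma^{1/2}\beta^*\|\le M_0$. Each $g_k$ is minimized at $0$, and
$b\mapsto g_k(b)-\mu_0b^\top\Sigma b/2$ is convex.
\end{assumption}

\begin{theorem}\label{thm:strong}
Suppose that Assumptions~\ref{as:main} and~\ref{as:strong} hold, and that either
\begin{enumerate}
\item[(i)] $\E\eps_1^2<\infty$ and $\log K=o(n)$, or
\item[(ii)] $\Lambda<\infty$, $\E|\eps_1|^{1+q}<\infty$ for some $q\in(0,1)$, and
$\log K=o(n^{2q/(1+q)})$.
\end{enumerate}
Then $\max_k n/\tr V_k=O_{\P}(1)$ and $\max_k|\hErr_k-\Err_k|\to^{\P}0$. Consequently,
a minimizer $\hat k$ of the criterion over all of $\{1,\dots,K\}$ satisfies
$\Err_{\hat k}-\min_k\Err_k\to^{\P}0$.
\end{theorem}

So under Assumption~\ref{as:main}, the restriction $\sum_i\psi'(r_i)\ge\eta n$ of
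\cite{BS} can be omitted. Case (ii) covers the Huber loss with an Elastic-Net penalty, a
Rademacher design and Student noise with two degrees of freedom. We do not know whether
\eqref{crit} is consistent under infinite variance for arbitrary convex penalties.

\section{Examples: the role of the assumptions}

\begin{proposition}\label{prop:sharp}
Let $\rho$ be the square loss, $\Sigma=I_p$, and let the noise be normal. The conclusion
\eqref{intro-main} can fail after any one of the following changes to
Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] $p=4^n$. This happens for the Lasso with a Rademacher design and $K=1$.
\item[(ii)] $K=2^{\lfloor cn\rfloor}$, for any fixed $c>0$.
\item[(iii)] The constraint $\tr V_k\ge\eta n$ is replaced by $\tr V_k\ge1$.
\item[(iv)] The noise variance may depend on $n$. This happens for a Rademacher design
and $K=1$, under Assumption~\ref{as:strong}.
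\item[(v)] $M=\infty$. In fact $\hErr/\Err$ need not tend to $1$ when $\Err$ is large.
\end{enumerate}
\end{proposition}

In (iv), every assumption of \cite{BS} needed for $\hErr\approx\Err$ holds except
Gaussianity of the design. An extension of that result to discrete designs must therefore
assume more on the noise than a continuous distribution.

\appendix

\section{Proof of the main results}\label{app:main}

\textbf{Notation.} $B_M$ is the closed Euclidean ball of radius $M$ about $0$ in $\R^p$.
The variables $N\sim N(0,1)$ and $\omega\sim N(0,I_p)$ are independent of everything else,
and $\gw(\cC)=\E\sup_{u\in\cC}\omega^\top u$ is the Gaussian width. Constants $C,c>0$ do
not depend on $n$ and may change from line to line. The Efron--Stein, Gaussian Poincar\'e
and Gaussian concentration inequalities are used in their standard forms
\cite[Theorems 3.1, 3.20 and 5.5]{BLM}.

\textbf{Organization of the proofs.} This appendix derives
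Theorems~\ref{thm:resid}, \ref{thm:main} and~\ref{thm:strong} from
Theorem~\ref{thm:stein} and Proposition~\ref{prop:structure} below.
Appendix~\ref{app:prob} proves Proposition~\ref{prop:structure},
Appendix~\ref{app:diff} proves Theorem~\ref{thm:stein}, and Appendix~\ref{app:ex}
contains the examples.

\medskip
As in \cite{BS}, we whiten the design. Let $Z=X\Sigma^{-1/2}$, $z_0=\Sigma^{-1/2}x_0$ and
$R(u)=ng(\beta^*+\Sigma^{-1/2}u)$. Then $h=\Sigma^{1/2}(\hb-\beta^*)$ minimizes
\[
L(u)=\sum_{i=1}^n\rho(\eps_i-z_i^\top u)+R(u).
\]
We have $\Err=\|h\|^2$, $r=\eps-Zh$, $\hat w=Zh-\hat\kappa\psi(r)$ and
$Z^\top\psi(r)\in\partial R(h)$. Every loss in $\mathcal L$ satisfies
\begin{equation}\label{elem}
\psi(x)^2\le2\rho(x)\le2x\psi(x),\qquad
\rho(e-t)\le2\rho(e)+t^2\le2m(e)+t^2 .
\end{equation}

\paragraph{Reduction to one candidate.}
By the Glivenko--Cantelli argument, there is a sequence $\delta_n\to0$ such that the event
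\[
\cE_n=\Big\{\sup_{T\ge0}\Big|\frac1n\sum_im(\eps_i)1_{\{|\eps_i|\ge T\}}
-\E\big[m(\eps_1)1_{\{|\eps_1|\ge T\}}\big]\Big|\le\delta_n\Big\}
\]
has probability tending to one. We call a sequence of events $\mathcal B_n$
\emph{negligible} if $\P(\mathcal B_n\cap\cE_n)\le e^{-cn}$ for some $c>0$ and all large $n$.

Let $\log K=o(n)$. To prove $\P(\bigcup_{k\le K}\mathcal B_{n,k})\to0$, it suffices to show that
\begin{equation}\label{reduction}
\begin{gathered}
\text{for every choice of indices $k_n$, every subsequence has}\\
\text{a further subsequence along which $\mathcal B_{n,k_n}$ is negligible.}
\end{gathered}
\end{equation}
Indeed, let $k_n$ maximize $\P(\mathcal B_{n,k}\cap\cE_n)$. Along the further subsequence, the
union has probability at most $\P(\cE_n^c)+Ke^{-cn}\to0$. We may therefore fix one pair
$(\rho,g)$ for each $n$ and pass to subsequences freely. By the Arzel\`a--Ascoli theorem, we
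may assume that $(\rho,\psi)\to(\rho_\infty,\psi_\infty)$ locally uniformly. By
Assumption~\ref{as:main}(c), $\psi_\infty$ vanishes only at $0$. For $\kappa\in[0,\infty)$,
let $\prox$ be the inverse of $x\mapsto x+\kappa\psi_\infty(x)$ and let
$\Psi=\psi_\infty\circ\prox$. Both are nondecreasing and $1$-Lipschitz.

\begin{proposition}\label{prop:structure}
Suppose that Assumption~\ref{as:main}(a)--(c) holds. Fix $M>0$, and let
$R:\R^p\to\R$ be any deterministic convex function, depending on $n$ and normalized by
$\min_{B_M}R=0$. Put
$\cN_\theta=\{u\in B_M:L(u)\le\min_{B_M}L+\theta n\}$. Every subsequence has a further
subsequence along which one of the following holds.
\begin{enumerate}
\item[(I)] For each $\delta>0$, the event $\{\min_{B_M}L>\delta n\}$ is negligible.
\item[(II)] There are $\kappa\in[0,\infty)$ and a centered sub-Gaussian variable $W$,
independent of $\eps_0$, with the following property. Let $Y=W+\kappa\Psi(\eps_0-W)$. For each
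test function $\Phi$ and $\delta>0$ there is $\theta>0$ such that, outside a negligible
event, all $u\in\cN_\theta$ satisfy
\begin{equation}\label{structure}
\Big|\frac1n\sum_i\Phi(\eps_i,z_i^\top u)-\E\Phi(\eps_0,Y)\Big|\le\delta,
\qquad
\big|\E_0\Phi(\eps_0,z_0^\top u)-\E\Phi(\eps_0,W)\big|\le\delta .
\end{equation}
\end{enumerate}
\end{proposition}

Apply \eqref{structure} to $m(e)+t^2$ times a continuous cutoff. It shows that the points
$(\eps_i,z_i^\top u)$ outside a large compact set contribute arbitrarily little to such
averages. Hence, in the empirical average, $\Phi$ may be replaced by any function, even a
random one, that obeys a fixed growth bound and is close enough to $\Phi$ on a large
compact set. By \eqref{elem}, this lets us exchange $\psi$ and $\psi_\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:resid}]
We verify \eqref{reduction}. Apply Proposition~\ref{prop:structure} with radius $\sqrt M$,
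and work on the event $\{\|h\|^2\le M,\ \tr V\ge\eta n\}$, where $h\in\cN_0$. All statements
below hold outside negligible events.

In case (I), \eqref{elem} gives $\|\psi(r)\|^2\le2L(h)\le2\delta n$ for any fixed $\delta$.
Theorem~\ref{thm:stein} with parameters $(\eta/2,1)$ gives
$\tr V\le(\eta/2+\|\xi\|_\infty\sqrt{2\delta})n<\eta n$ for small $\delta$. So the event is
negligible.

In case (II), \eqref{structure} and \eqref{elem} give $\|Zh\|,\|\psi(r)\|\le D\sqrt n$ for
some constant $D$. Take $\xi$ from Theorem~\ref{thm:stein} with parameters $(\delta,D)$, and
let $v_\xi=\E[\xi(\eps_0)\Psi(\eps_0-W)]$. We have $\eps_0-Y=\prox(\eps_0-W)$, so
$\psi_\infty(\eps_0-Y)=\Psi(\eps_0-W)$. Also $\E[\xi(\eps_0)Y]=\kappa v_\xi$, because $W$ is
centered and independent of $\eps_0$. Thus \eqref{stein} and \eqref{structure} yield
\begin{equation}\label{dfV}
|\tr V/n-v_\xi|\le2\delta,\qquad|\df/n-\kappa v_\xi|\le2\delta .
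\end{equation}
Hence $|\hat\kappa-\kappa|\le2(1+\kappa)\delta/\eta$, which is as small as we wish. Now apply
the first bound in \eqref{structure} to $\Phi(e,t)=\varphi(e,t-\kappa\psi_\infty(e-t))$, for which
$\Phi(\eps_0,Y)=\varphi(\eps_0,W)$, and replace $(\kappa,\psi_\infty)$ by $(\hat\kappa,\psi)$
in the empirical average. Apply the second bound to $\varphi$. Both quantities in the theorem
are then arbitrarily close to $\E\varphi(\eps_0,W)$.
\end{proof}

The next result compares $h$ with the solution of an auxiliary least-squares problem whose
noise is correlated with $\xi(\eps)$.

\begin{proposition}\label{prop:large}
Suppose that Assumption~\ref{as:main} holds with $\Lambda=\infty$, and fix $\eta,M>0$. After
intersecting $\cE_n$ with an event that has probability tending to one and does not depend
on $(\rho,g)$, the following holds. Every subsequence has a further subsequence and a
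constant $M'$ for which $\{\tr V\ge\eta n,\ \hErr\le M,\ \|h\|^2>M'\}$ is negligible.
\end{proposition}

\begin{proof}
Write $\psi$ for the vector $\psi(r)$. Since $\hat\kappa\ge0$ and $\psi_i$ has the sign of
$r_i$, we have $\|\psi\|^2\le\|r\|^2\le\Crit$. So on $\cE_n\cap\{\hErr\le M\}$ we have
$\|\psi\|,\|Zh\|\le D\sqrt n$, with $D$ depending only on $(M,\pi)$. Take $\xi$ from
Theorem~\ref{thm:stein} with parameters $(\eta/2,D)$. Let $N_1,\dots,N_n$ be independent
standard normal variables, and define
\[
\eps_i'=b\,\xi(\eps_i)+N_i,\qquad b=2(2+2D+D^2)/\eta,\qquad v_0=\E[\eps_1'^2].
\]
If $\tr V\ge\eta n$, then outside a negligible event $\sum_i\xi(\eps_i)\psi_i\ge\eta n/2$ and
$\sum_iN_i^2\le4n$. It therefore suffices to bound $\|h\|$ on the event
\[
\mathcal B=\big\{\|\psi\|\le D\sqrt n,\ \ \|Zh\|\le D\sqrt n,\ \ \psi^\top\eps'\ge(2+D^2)n\big\}.
\]
The noise $\eps'$ satisfies Assumption~\ref{as:main}(b), has finite variance and does not
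depend on $(\rho,g)$. We intersect $\cE_n$ with its analogue for $\eps'$.

For $a\ge1$ let $R_a(u)=R(au)/a$, and let $u_a$ minimize
$L_a(u)=\frac12\|\eps'-Zu\|^2+R_a(u)$ over $B_{2v_0}$. Put
\[
\chi=\eps'-Zu_a,\qquad Q_a=\big(\chi^\top\eps'-\tfrac12\|\chi\|^2\big)/n .
\]
The vector $Zu_a$ is unique by strict convexity, so $Q_a$ is continuous in $a$. We claim that
\begin{equation}\label{Qbig}
\text{on $\mathcal B$,}\quad \|u_a\|<2v_0\ \text{ or }\ \|h\|\le2av_0
\quad\Longrightarrow\quad Q_a\ge2 .
\end{equation}
In both cases, optimality of $u_a$ gives $R_a(h/a)-R_a(u_a)\ge\chi^\top Z(h/a-u_a)$. We also
have $Z^\top\psi\in\partial R_a(h/a)$. Adding the two inequalities gives
$(\psi-\chi)^\top(\eps'-\chi-Zh/a)\le0$, that is,
\[
\psi^\top\eps'\le nQ_a-\tfrac12\|\chi\|^2+\chi^\top(\psi-Zh/a)+\psi^\top Zh/a
\le nQ_a+\tfrac12\|\psi\|^2+\tfrac12\|Zh/a\|^2 .
\]
This proves \eqref{Qbig}.

For a deterministic sequence $a=a_n$, apply Proposition~\ref{prop:structure} to $L_a$ with
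radius $2v_0$. Along a subsequence there is a constant $Q_*$ such that
$\{|Q_a-Q_*|>\delta\}$ is negligible for each $\delta>0$. In case (I), $Q_*=0$. In case (II),
\[
Q_*=\frac{v_0}{1+\kappa}-\frac{v_0+\E W^2}{2(1+\kappa)^2}\le\frac{v_0^2}{2(v_0+\E W^2)} .
\]
So $Q_*\ge1$ forces case (II) with $\E W^2\le v_0^2/2$. By the second bound in
\eqref{structure} with $\Phi=t^2$,
\begin{equation}\label{interior}
Q_*\ge1\quad\Longrightarrow\quad
\text{$\cN_\theta\subset B_{v_0}$ outside a negligible event, for some $\theta>0$,}
\end{equation}
where $\cN_\theta$ now refers to $L_a$.

It remains to choose $a_n$. Take $A_n\ge1$ with $\P(\|h\|>2A_nv_0)\le e^{-n}$. The function
$\bar Q(a)=\E\min(2,\max(0,Q_a))$ is continuous. Along a subsequence, one of three cases occurs.

If $\bar Q(A_n)\le1$, take $a_n=A_n$. Then $Q_*\le1$, and \eqref{Qbig} shows that
$\mathcal B$ is negligible.

If $\bar Q(1)<1<\bar Q(A_n)$, take $a_n$ with $\bar Q(a_n)=1$. Then $Q_*=1$, and
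\eqref{interior} and \eqref{Qbig} show that $\mathcal B$ is negligible.

If $\bar Q(1)\ge1$, take $a_n=1$, so that $Q_*\ge1$. On $\mathcal B\cap\cE_n$, the
inequality $R(h)-R(u_1)\le\psi^\top Z(h-u_1)$ gives
\[
L_1(h)-L_1(u_1)\le\tfrac12\|\eps'-Zh-\psi\|^2\le Cn .
\]
Suppose that $\|h\|>2v_0$ and $\cN_\theta\subset B_{v_0}$. Let $u_1+\lambda(h-u_1)$, with
$\lambda\in(0,1)$, have norm $2v_0$. This point is not in $\cN_\theta$, so convexity gives
$\theta n\le\lambda Cn$. Hence $\|h-u_1\|\le3v_0/\lambda\le3v_0C/\theta$, and $\|h\|$ is
bounded by a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:select}]
We may take $\Lambda=\infty$. We verify \eqref{reduction}. Take $M'\ge M$ from
Proposition~\ref{prop:large}, and suppose that $\tr V\ge\eta n$. If $\Err>M'$, then $\hErr>M$
outside a negligible event, and both truncated quantities equal $M$. If $\Err\le M'$, the
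proof of Theorem~\ref{thm:resid} with $\varphi(e,t)=t^2-2et$ shows that
$|\hErr-\Err|\le\delta$ outside a negligible event, along a further subsequence. This proves
the theorem. For the corollary we may assume $\delta<1$. The event in the corollary is empty
when the maximum in \eqref{intro-main}, with $M+1$ in place of $M$, is at most $\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Each $R$ is minimized at $u_0=-\Sigma^{1/2}\beta^*$. Normalize $R(u_0)=0$, so that
$R(u)\ge n\mu_0\|u-u_0\|^2/2$. The following bounds hold for all $k$ on a single event whose
probability tends to one:
\[
\|Z\|_{op}\le C\sqrt n,\qquad cn\le L(u_0)\le Cn .
\]
The first is the usual bound for sub-Gaussian matrices. The upper bound on $L(u_0)$ follows
from \eqref{elem}. For the lower bound, a positive fraction of the $|\eps_i-z_i^\top u_0|$
exceed $1$, and $\inf_{\mathcal L}\rho(\pm1)>0$. On this event $R(h)\le L(u_0)$ gives
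$\max_k\|h_k\|\le M$ for a constant $M\ge M_0$. Moreover \eqref{elem} gives, for every $u$,
\[
cn\le L(u_0)\le2\sum_i\rho(\eps_i-z_i^\top u)+\|Z(u-u_0)\|^2\le CL(u).
\]
This excludes case (I) of Proposition~\ref{prop:structure}.

In case (II), the first bound in \eqref{dfV} holds on $\{\|h\|\le M\}$, since its proof did
not use $\tr V\ge\eta n$. Increase $D$ if needed so that $D^2>\E\Psi(\eps_0-W)^2$. Apply the
last part of Theorem~\ref{thm:stein} conditionally on iid copies $w_i$ of $W$, and use the law
of large numbers. This gives $|v_\xi-\E\Psi'(\eps_0-W)|\le\delta$. The last expectation is
positive, because $\pi>0$ and $\Psi$ is nondecreasing and nonconstant. So
$\{\|h\|\le M,\ \tr V<\eta_nn\}$ is negligible for every sequence $\eta_n\to0$. By
\eqref{reduction}, $\max_kn/\tr V_k=O_{\P}(1)$. Since $\df\le n$, also
$\max_k\hat\kappa_k=O_{\P}(1)$. Case (i) now follows from Theorem~\ref{thm:resid}.

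For case (ii), fix $T$, let $[e]_T$ be the projection of $e$ on $[-T,T]$, and let
$d_i=\eps_i-[\eps_i]_T$. Theorem~\ref{thm:resid} with $\varphi(e,t)=t^2-2[e]_Tt$ gives,
uniformly in $k$,
\[
\hErr-\Err=o_{\P}(1)-\tfrac2nd^\top Zh+\tfrac2n\hat\kappa\,d^\top\psi(r).
\]
Put $S_T=\sum_i|\eps_i|1_{\{|\eps_i|>T\}}$. The last term is at most
$2\hat\kappa\Lambda S_T/n$ in absolute value. For $j\ge0$ let
$I_j=\{i:2^jT<|\eps_i|\le2^{j+1}T\}$. Let $h^j$ minimize over $B_M$ the objective without
the rows in $I_j$. Strong convexity and the optimality condition for $h$ give
$n\mu_0\|h-h^j\|^2/2\le\psi(r_{I_j})^\top Z_{I_j}(h-h^j)$. Hence
$\|h-h^j\|\le C\sqrt{|I_j|/n}$, and
\[
\sum_j|d_{I_j}^\top Z_{I_j}(h-h^j)|\le C\sum_j\|\eps_{I_j}\|\sqrt{|I_j|}\le2CS_T .
\]
Given $\eps$, the vector $h^j$ is independent of $Z_{I_j}$. By the triangle inequality,
$\sum_jd_{I_j}^\top Z_{I_j}h^j$ has conditional sub-Gaussian norm at most
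$C\sum_j\|\eps_{I_j}\|$. We have
$\|\eps_{I_j}\|^2\le(2^{j+1}T)^{1-q}\|\eps\|_{1+q}^{1+q}$, and $I_j$ is empty unless
$2^jT\le\|\eps\|_{1+q}$. Summing the geometric series gives
$\sum_j\|\eps_{I_j}\|\le C\|\eps\|_{1+q}=O_{\P}(n^{1/(1+q)})$. The maximum over $k$ of these
sub-Gaussian sums is therefore $O_{\P}(n^{1/(1+q)}\sqrt{\log 2K})=o_{\P}(n)$. Finally, the
limit of $S_T/n$ tends to $0$ as $T\to\infty$.
\end{proof}

\section{Probabilistic tools and proof of Proposition~\ref{prop:structure}}\label{app:prob}

When a continuous function has several minimizers on a compact set, we choose the first in
lexicographic order. This choice is measurable and preserves symmetry in the observations.

\subsection{Concentration of optimal values}

\begin{lemma}\label{lem:conc}
Let $\cC\subset B_M$ be compact, let $R$ and $\ell$ be continuous, and suppose that
$0\le\ell(e,t)\le3m(e)+t^2$. For $I\subset[n]$ let
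$U_I=\min_{u\in\cC}\{\sum_{i\in I}\ell(\eps_i,z_i^\top u)+R(u)\}$. Uniformly in
$(\cC,R,\ell,I)$,
\[
0\le\E U_{[n]}-\E U_I\le C(n-|I|),\qquad\E|U_I-\E U_I|=o(n),
\]
and $\{|U_I-\E U_I|>\delta n\}$ is negligible for each $\delta>0$.
\end{lemma}

\begin{proof}
Adding row $i$ increases the value by an amount between $0$ and $3m(\eps_i)+(z_i^\top u)^2$.
Here $u\in B_M$ is the minimizer without that row, so it is independent of $z_i$. This gives
the first claim.

Let $U^T$ be the value when the rows with $|\eps_i|\ge T$ are also removed, and let $u^T$ be
the minimizer. The effect of row $i$ on $U^T$ lies between $0$ and $C_T+(z_i^\top u)^2$, which
is sub-exponential given the other rows. The martingale differences of $U^T$ are therefore
conditionally sub-exponential. Bernstein's inequality for martingales gives
$\P(|U^T-\E U^T|>\delta n)\le2e^{-cn}$ with $c=c(T,\delta)$, and we also have
$\E|U^T-\E U^T|\le C_T\sqrt n$. Next,
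\[
0\le U_I-U^T\le\sum_{i:|\eps_i|\ge T}\big(3m(\eps_i)+(z_i^\top u^T)^2\big).
\]
Fix $\alpha>0$ and take $T$ large. The right-hand side has mean at most $C\alpha n$. On
$\cE_n$, both the number of terms and the sum of their $m(\eps_i)$ are at most $\alpha n$.
Given $\eps$, the $z_i$ in the sum are independent of $u^T$. So the sum of their
$(z_i^\top u^T)^2$ exceeds $\delta n$ with probability at most $2^{\alpha n}e^{-\delta n/C}$.
Choosing $\alpha$ small proves the other two claims.
\end{proof}

\subsection{The response to one observation}

Let $\cC\subset B_M$ be compact and convex with $\gw(\cC)\le B\sqrt n$. Let $\tilde R$ be
convex, and let $B,\mu,s>0$ be constants. Let $\tilde h$ minimize over $\cC$ the function
\begin{equation}\label{perturbed}
\sum_{i=1}^n\rho(\eps_i-z_i^\top u)+\tilde R(u)+\frac{n\mu}2\|u\|^2-s\sqrt n\,\omega^\top u,
\end{equation}
and let $\tilde r=\eps-Z\tilde h$. Define
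\begin{gather*}
F(v)=\max_{u\in\cC}\Big\{v^\top u-\sum_{i\ge2}\rho(\eps_i-z_i^\top u)-\tilde R(u)
-\frac{n\mu}2\|u\|^2\Big\},\\
G_n(s)=\tfrac1n\E[F(s\sqrt n\,\omega)-F(0)].
\end{gather*}
The function $F$ is convex, $\|\nabla F\|\le M$, and $\nabla F$ is $(n\mu)^{-1}$-Lipschitz.
The functions $G_n$ are even, convex and $B$-Lipschitz, with $G_n(0)=0$. So they converge
pointwise along a subsequence. With $\sigma=s\sqrt n$, put
\[
w=z_1^\top\nabla F(\sigma\omega),\qquad
\phi(t)=F(\sigma\omega+tz_1)-F(\sigma\omega)-tw .
\]
The variable $w$ is centered, uniformly sub-Gaussian and independent of $\eps_1$.

\begin{lemma}\label{lem:cavity}
Suppose that $G_n\to G$ pointwise and that $G$ is differentiable at $s$. Put
$\kappa=G'(s)/s$. For all $t\in\R$ and $\delta>0$,
\[
\limsup_n\P\big(|\phi(t)-\kappa t^2/2|>\delta(1+\kappa)\big)
\le\frac{s^2t^2}{\mu\delta^2(1+\kappa)} .
\]
\end{lemma}

\begin{proof}
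Let $\E'$ and $\mathrm{Var}'$ refer to $(\omega,z_1)$, with rows $2,\dots,n$ fixed.

\emph{A one-dimensional comparison.} Let $f:\R\to\R$ be convex with $\lambda$-Lipschitz
derivative. Let $\zeta$ be centered and $\varsigma$-sub-Gaussian with variance $1$. Fix $t$ and
$\alpha\in(0,1)$. We claim that for large $\sigma$,
\begin{equation}\label{onedim}
\Big|\E f(\sigma N+t\zeta)-\E f(\sigma N)-\frac{t^2}2\E f''(\sigma N)\Big|
\le\frac{t^2}2\Big(\alpha\,\E f''(\sigma N)+\lambda e^{-c\sigma^2}\Big),
\end{equation}
where $c$ and the threshold on $\sigma$ depend only on $(t,\alpha,\varsigma)$. We have
$\E f''(\sigma N+x)=\E[f''(\sigma N)e^{xN/\sigma-x^2/(2\sigma^2)}]$. Taylor's formula therefore
gives $\E f(\sigma N+t\zeta)-\E f(\sigma N)=\frac{t^2}2\E[f''(\sigma N)\Gamma(N/\sigma)]$, where
\[
\Gamma(a)=2\int_0^1(1-x)\,\E\big[\zeta^2e^{xta\zeta-x^2t^2\zeta^2/(2\sigma^2)}\big]dx .
\]
By sub-Gaussianity, $0\le\Gamma(a)\le Ce^{Ca^2}$ for all $a$, and $|\Gamma(a)-1|\le\alpha$ when
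$|a|\le a_0$ and $\sigma$ is large, for some $a_0>0$. On $\{|N|\le a_0\sigma\}$ we use
$f''\ge0$. On the complement we use $f''\le\lambda$ and the Gaussian tail. This proves
\eqref{onedim}.

\emph{The mean.} Let $t_\pm^2=t^2(1\pm\alpha)/(1\mp\alpha)$, and let $N'$ be an independent
copy of $N$. Apply \eqref{onedim} to $(t,\zeta)$ and to $(t_\pm,N')$. This gives
\[
\E f(\sigma N+t_-N')-C\lambda e^{-c\sigma^2}\le\E f(\sigma N+t\zeta)
\le\E f(\sigma N+t_+N')+C\lambda e^{-c\sigma^2}.
\]
We use this to replace the coordinates of $z_1$ one at a time, with $f$ a coordinate section
of $F$. The total error is at most $Cp(n\mu)^{-1}e^{-cs^2n}$, which tends to $0$ because
$\log p=o(n)$. Let $\hat G_n$ be defined as $G_n$, with $\E'$ in place of $\E$. Up to $o(1)$,
the mean $\E'\phi(t)$ then lies between the two numbers
\[
n\Big[\hat G_n\Big(\sqrt{s^2+t_\pm^2/n}\Big)-\hat G_n(s)\Big].
\]
Lemma~\ref{lem:conc}, applied conditionally on $\omega$, shows that $\hat G_n\to G$ pointwise
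in probability. The $\hat G_n$ are convex and $G$ is differentiable at $s$, so the two numbers
converge in probability to $\kappa t_\pm^2/2$. Since $\alpha$ is arbitrary,
$\E'\phi(t)\to^{\P}\kappa t^2/2$.

\emph{The variance.} Let $\Delta=\nabla F(\sigma\omega+tz_1)-\nabla F(\sigma\omega)$. Then
$\|\Delta\|\le2M$. Also $\|\Delta\|^2\le2\phi(t)/(n\mu)$, since $F$ is convex with
$(n\mu)^{-1}$-Lipschitz gradient. As a function of $z_1$, $\phi(t)$ is convex with gradient
$t\Delta$. The one-sided Efron--Stein inequality gives
\[
\E'\,\mathrm{Var}'(\phi(t)\mid\omega)\le t^2\E'\sum_j\Delta_j^2(1+z_{1j}^2)
\le\frac{2t^2(1+b)}{n\mu}\E'\phi(t)+4M^2t^2\,\E(\|z_1\|_\infty^2-b)_+
\]
for any $b>0$. For $b=2\varsigma^2\log(np)=o(n)$, the last expectation is at most
$4\varsigma^2/n$. The function $\omega\mapsto\E'[\phi(t)\mid\omega]$ has gradient
$\sigma\E'[\Delta\mid\omega]$. By the Gaussian Poincar\'e inequality, its variance is at most
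$2s^2\E'\phi(t)/\mu$. Thus $\mathrm{Var}'\phi(t)\le s^2\kappa t^2/\mu+o_{\P}(1)$, and
Chebyshev's inequality completes the proof.
\end{proof}

We use the lemma in the following way. The optimality condition for \eqref{perturbed} is
$\tilde h=\nabla F(\sigma\omega+\psi(\tilde r_1)z_1)$, so
\[
\tilde r_1+\phi'(\psi(\tilde r_1))=\eps_1-w .
\]
Since $\phi$ is convex with $\phi'(0)=0$, the residual $\tilde r_1$ lies between $0$ and
$\eps_1-w$. So $\tilde r_1$ is tight, and $\rho(\tilde r_1)$ is uniformly integrable by
\eqref{elem}.

Suppose now that the lemma applies to a sequence of settings indexed by $l$, with
$\kappa_l\to\kappa\in[0,\infty]$ and $s_l^2/(\mu_l(1+\kappa_l))\to0$. Let $l=l(n)\to\infty$
\emph{slowly}. By this we mean that $l(n)$ is any sequence tending to infinity below a
suitable fixed sequence $l^*(n)\to\infty$. Then
$(\phi(t)-\kappa_lt^2/2)/(1+\kappa_l)\to^{\P}0$ for each rational $t$. By convexity, the
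derivatives converge locally uniformly in probability. Hence
$\tilde r_1+\kappa_l\psi(\tilde r_1)=\eps_1-w+o_{\P}(1+\kappa_l)$, and we obtain
\begin{equation}\label{cavity}
\tilde r_1-\prox(\eps_1-w)\to^{\P}0\quad\text{if }\kappa<\infty,
\qquad\quad
\E\rho(\tilde r_1)\to0\quad\text{if }\kappa=\infty .
\end{equation}
In the second case we used $\psi(\tilde r_1)\to^{\P}0$ and $\rho(x)\le x\psi(x)$.

\subsection{Varying one response}

The next lemma is deterministic. In its application, $r_n(e)$ is the first residual when
$\eps_1$ is set to $e$, and $w_n'$ is the leave-one-out value of $z_1^\top u$.

\begin{lemma}\label{lem:probe}
Let $\rho_n\in\mathcal L$ with $\psi_n\to\psi_\infty$ locally uniformly. Let $\theta_n\to0$,
$w_n'\to w'$, $w\in\R$ and $\kappa\in[0,\infty)$. Suppose that the functions $r_n:\R\to\R$
satisfy, for all $e,e'$,
\begin{align}
\rho_n(r_n(e))&\le\rho_n(e-w_n')+\theta_n,\label{probe1}\\
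\rho_n(r_n(e))+\rho_n(r_n(e'))&\le\rho_n(r_n(e')+e-e')+\rho_n(r_n(e)-e+e')+2\theta_n.
\label{probe2}
\end{align}
Suppose also that $\psi_n(r_n(e))\to\Psi(e-w)$ for almost every $e$. Then $w'=w$, and
$\limsup_n\rho_n(r_n(e))\le\rho_\infty(\prox(e-w))$ for almost every $e$.
\end{lemma}

\begin{proof}
Call $e$ good if $\psi_n(r_n(e))\to\Psi(e-w)$. By \eqref{elem} and \eqref{probe1},
$\Psi(e-w)^2\le2\rho_\infty(e-w')$ for good $e$, and hence for all $e$ by continuity. Taking
$e=w'$ gives $\Psi(w'-w)=0$, so $w'=w$. After a translation we may assume $w=0$.

By \eqref{probe1}, each sequence $r_n(e)$ is bounded. Let $e>0$ be good and let $x$ be a limit
point of $r_n(e)$. Then $\psi_\infty(x)=\Psi(e)>0$, so $x>0$. It suffices to show that
$x\le\prox(e)$. Let $b>0$ be the smallest point with $\psi_\infty(b)=\Psi(e)$, and let
$e_b=b+\kappa\Psi(e)$. Then $e_b\le e$.

Take a good $e'<e_b$. Let $x'$ be a limit point of $r_n(e')$ along the subsequence that
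defines $x$. Since $\prox(e')<b$, we have $\psi_\infty(x')=\Psi(e')<\psi_\infty(x)$. So
$x'<b\le x$, and $\rho_\infty$ is not affine on $[x',x]$. With $d=e-e'>0$, the limit of
\eqref{probe2} is
\[
\rho_\infty(x)+\rho_\infty(x')\le\rho_\infty(x'+d)+\rho_\infty(x-d).
\]
If $d<x-x'$, then $x'+d$ and $x-d$ are interior points of $[x',x]$. At both points
$\rho_\infty$ lies strictly below its chord, which contradicts the last display. Hence
$x\le x'+d<b+e-e'$. Letting $e'\uparrow e_b$ gives $x\le e-\kappa\Psi(e)=\prox(e)$. The case
$e<0$ is symmetric.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:structure}}

Let $u_0$ minimize $R$ on $B_M$. By Lemma~\ref{lem:conc} applied to $\{u_0\}$, there is a
constant $C_0$ such that $L(u_0)\le(C_0-1)n$ outside a negligible event. Then $\cN_1$ is
contained in the deterministic convex set
\[
\cC=\{u\in B_M:R(u)\le C_0n\}.
\]
We may therefore work on $\cC$. Let $\bar h$ minimize $L$ on $\cC$, and put $\cV=L(\bar h)$
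and $\bar\psi=\psi(\eps-Z\bar h)$. Optimality gives
$R(u)-R(\bar h)\ge\bar\psi^\top Z(u-\bar h)$ for $u\in\cC$. Since $\psi$ is $1$-Lipschitz, and by
\eqref{elem}, this implies
\begin{equation}\label{score}
\tfrac12\|\psi(\eps-Zu)-\bar\psi\|^2\le L(u)-\cV\quad(u\in\cC),
\qquad\qquad
\cV\le\bar\psi^\top(\eps-Zu_0).
\end{equation}
Pass to a subsequence along which $\E\cV/n$ converges. If the limit is $0$, then
Lemma~\ref{lem:conc} gives (I). From now on the limit is positive, and we prove (II).

\paragraph{Step 1: $\gw(\cC)=O(\sqrt n)$.}
Suppose that $\gw(\cC)/\sqrt n\to\infty$ along a subsequence. For each integer $l$, let
$\lambda=l\sqrt n/\gw(\cC)$ and $\cC_l=u_0+\lambda(\cC-u_0)$. For large $n$ this is a subset
of $\cC$ of width $l\sqrt n$, on which $R\le\lambda C_0n$. Consider \eqref{perturbed} on
$\cC_l$ with $\tilde R=0$ and $\mu=1$. By a diagonal extraction, $G_n$ converges to a limit
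$G_l$ for every $l$. Choose a point $s_l\in[1,2]$ at which $G_l$ is differentiable.

The maximizer of $\omega^\top u$ over $\cC_l$ is independent of the data. Inserting it in the
definition of $F$, and using $F(0)\le0$, gives $G_l(s_l)\ge l-C$. By convexity,
$\kappa_l\ge G_l(s_l)/s_l^2\to\infty$. Let $l\to\infty$ slowly, so that also $\lambda\to0$.
Then \eqref{cavity} gives $\E\cV\le\E L(\tilde h)=o(n)$, a contradiction. Hence
$\gw(\cC)\le B\sqrt n$ for a constant $B$.

\paragraph{Step 2: construction of $\kappa$ and $W$.}
For $l\ge2$, consider \eqref{perturbed} on $\cC$ with
\[
\tilde R=(1-\nu)R,\qquad\nu=l^{-5},\qquad\mu=l^{-6},\qquad s=s_l\in[l^{-4},2l^{-4}].
\]
These scales satisfy $s^2\ll\mu\ll\nu\ll s$ as $l\to\infty$. By a diagonal extraction, we may
assume for each $l$ that $G_n\to G_l$, that $G_l$ is differentiable at $s_l$, and that $w$
converges in law to some $W_l$. Restricting $l$ to a subsequence, we may also assume that
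$\kappa_l\to\kappa\in[0,\infty]$ and that $W_l$ converges in law to a centered sub-Gaussian $W$.

By Lemma~\ref{lem:conc}, including the first row in $F$ changes $G_n$ by $O(1/n)$. The
resulting convex function has derivative $n^{-1/2}\E[\omega^\top\tilde h]$ at $s_l$. For fixed
$l$, this derivative therefore converges to $G_l'(s_l)=\kappa_ls_l$. It is also at most $B$.
So if $l\to\infty$ slowly, then \eqref{cavity} holds, $w$ converges in law to $W$, and
\[
s\sqrt n\,\E[\omega^\top\tilde h]\le n\min\{Bs,(1+\kappa_l)s^2\}.
\]

Let $u\in\cC$ be a function of $(Z,\eps)$ that is symmetric in the observations. Compare the
values of \eqref{perturbed} at $\tilde h$ and at $u$, and use $\E[\omega^\top u]=0$. This gives
\begin{equation}\label{compare}
\frac{1-\nu}n\,\E[L(\tilde h)-L(u)]+\nu\,\E[\rho(\tilde r_1)-\rho(\eps_1-z_1^\top u)]
\le\frac{\mu M^2}2+\min\{Bs,(1+\kappa_l)s^2\}.
\end{equation}
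With $u=\bar h$ we get $\E[L(\tilde h)-\cV]=o(n)$. By \eqref{score} and symmetry,
\begin{equation}\label{samescore}
\E(\psi(\tilde r_1)-\bar\psi_1)^2\to0 .
\end{equation}

If $\kappa=\infty$, then \eqref{cavity}, \eqref{elem} and \eqref{samescore} give
$\E\bar\psi_1^2\to0$. It follows that $\E|\bar\psi_1(\eps_1-z_1^\top u_0)|\to0$. This uses the
Cauchy--Schwarz inequality if $\Lambda=\infty$, and $|\bar\psi_1|\le\Lambda$ with uniform
integrability otherwise. By \eqref{score}, $\E\cV=o(n)$, a contradiction. Hence $\kappa<\infty$.

\paragraph{Step 3: bounded test functions.}
Let $\Phi$ be continuous with values in $[0,1]$. We treat the two bounds in \eqref{structure}
together. Let $(\Theta(u),\Theta_*)$ be either
\[
\Big(\sum_i\Phi(\eps_i,z_i^\top u),\ \E\Phi(\eps_0,Y)\Big)
\qquad\text{or}\qquad
\Big(n\,\E_0\Phi(\eps_0,z_0^\top u),\ \E\Phi(\eps_0,W)\Big).
\]
Put $\cV_\theta=\min_\cC(L+\theta\Theta)$. This problem need not be convex. We claim that for
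each $\delta\in(0,1)$ there is $\theta\in(0,1)$ such that
\begin{equation}\label{gap}
\E\cV_\theta-\E\cV\ge\theta n(\Theta_*-\delta)\qquad\text{for all large }n .
\end{equation}
Assume this for the moment. By Lemma~\ref{lem:conc}, outside a negligible event every
$u\in\cN_{\delta\theta}$ satisfies $\theta\Theta(u)\ge\cV_\theta-L(u)\ge\theta n(\Theta_*-4\delta)$.
The same argument for $1-\Phi$ then proves \eqref{structure} for all bounded continuous $\Phi$.

Suppose that the claim is false. Then \eqref{gap} fails along a subsequence, for some
$\theta=\theta_n\to0$ with $n\theta_n\to\infty$. Let $l\to\infty$ so slowly that Step 2 applies
and $\theta/\nu\to0$. Let $u$ minimize $L+\theta\Theta$ on $\cC$, and put
$r_1=\eps_1-z_1^\top u$. Since $L(u)\le\cV+\theta n$, the bounds \eqref{score},
\eqref{samescore} and \eqref{cavity} give
\begin{equation}\label{psiconv}
\psi(r_1)-\psi(\tilde r_1)\to^{\P}0,\qquad\psi(r_1)-\Psi(\eps_1-w)\to^{\P}0 .
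\end{equation}
Divide \eqref{compare} by $\nu$, and use $L(\tilde h)-L(u)\ge-\theta n$. This gives
\begin{equation}\label{lossmean}
\E\rho(\tilde r_1)\le\E\rho(r_1)+o(1).
\end{equation}

Let $u^-$ minimize the same objective without the terms that involve the first observation,
and put $w'=z_1^\top u^-$. Keep everything except $\eps_1$ fixed, and let $u(e)$ and $r(e)$ be the
values of $u$ and $r_1$ when $\eps_1=e$. Comparing $u(e)$ with $u^-$ gives \eqref{probe1}.
Comparing $u(e)$ with $u(e')$ in each of the two problems, and adding, gives \eqref{probe2}.
The variables $w$ and $w'$ are tight and do not depend on $\eps_1$. Put
\begin{align*}
D_n&=\int\min\big\{1,|\psi(r(e))-\Psi(e-w)|\big\}\pi(e)\,de,\\
D_n'&=|w-w'|+\int\min\big\{1,[\rho(r(e))-\rho_\infty(\prox(e-w))]_+\big\}\pi(e)\,de .
\end{align*}
By \eqref{psiconv}, $D_n\to^{\P}0$. It follows that $D_n'\to^{\P}0$. Otherwise, along a
subsequence, we could pick outcomes for which $D_n\to0$, $(w,w')$ converges, and $D_n'$ stays
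away from $0$. Since $\pi>0$, the integrand of $D_n$ tends to $0$ for almost every $e$ along a
further subsequence. Lemma~\ref{lem:probe} then forces $D_n'\to0$, a contradiction.

Thus $w'-w\to^{\P}0$ and, by \eqref{cavity}, $[\rho(r_1)-\rho(\tilde r_1)]_+\to^{\P}0$. By
\eqref{probe1} and \eqref{elem}, $r_1$ is tight and $\rho(r_1)$ is uniformly integrable. So the
last convergence holds in $L^1$. Together with \eqref{lossmean}, this gives
$\E|\rho(r_1)-\rho(\tilde r_1)|\to0$. The continuous map
$x\mapsto(\rho_\infty(x),\psi_\infty(x))$ is injective, so \eqref{psiconv} and tightness yield
$r_1-\tilde r_1\to^{\P}0$. We conclude that, in law,
\[
(\eps_1,z_1^\top u)\to(\eps_0,Y),\qquad(\eps_1,z_1^\top u^-)\to(\eps_0,W).
\]

For the first choice of $\Theta$, symmetry gives
$\E\cV_\theta\ge\E\cV+\theta n\,\E\Phi(\eps_1,z_1^\top u)$. For the second choice, we drop the
first observation and use Lemma~\ref{lem:conc}, which gives
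$\E\cV_\theta\ge\E\cV-C+\theta n\,\E\Phi(\eps_1,z_1^\top u^-)$. In both cases
$\E\cV_\theta-\E\cV\ge\theta n(\Theta_*-o(1))$. This contradiction proves \eqref{gap}.

\paragraph{Step 4: unbounded test functions.}
The variables $z_0^\top u$, $u\in B_M$, are uniformly sub-Gaussian, and $\cE_n$ controls the
tails of $m(\eps_i)$. By truncation, it remains to prove the following. For each
$\delta\in(0,1)$ there are $T,\theta>0$ such that, outside a negligible event,
\begin{equation}\label{UI}
\sum_i(z_i^\top u)^21_{\{|z_i^\top u|>T\}}\le C\delta^2n\qquad\text{for all }u\in\cN_\theta,
\end{equation}
where $C$ does not depend on $\delta$.

There is $C_1=C_1(\varsigma)$ such that $\E f(\zeta/C_1)\le\E f(N)$ for every convex $f$ and
every centered $\varsigma$-sub-Gaussian scalar $\zeta$. Indeed, for centered variables it
suffices to check the functions $(\pm x-a)_+$ with $a\ge0$, and
$\int_a^\infty e^{-x^2/(2\varsigma^2)}dx\le\E(C_1N-a)_+$ for all $a\geq0$ if $C_1$ is large. The
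inequality extends to vectors with independent coordinates, one coordinate at a time.

Let $U_I(v)=\min_{u\in\cC}\{\sum_{i\in I}\rho(\eps_i-z_i^\top u)+R(u)-v^\top u\}$. For fixed $l$,
since $0\le R\le C_0n$ on $\cC$,
\[
\limsup_n\tfrac1n\big(\E\cV-\E U_{[n]}(s_l\sqrt n\,\omega)\big)
\le G_l(s_l)+C_0\nu+\mu M^2/2\le\kappa_ls_l^2+C\nu .
\]
The right-hand side is $o(s_l)$ as $l\to\infty$. Fix $l$ so that it is less than $\delta s$,
where $s=s_l$.

Let $S\subset[n]$ have size $\lceil\alpha n\rceil$, let $a\in\R^S$ be a unit vector, and put
$\zeta=Z_S^\top a/C_1$. The coordinates of $C_1\zeta$ are independent and
$\varsigma$-sub-Gaussian. The function $H(v)=-\E U_{S^c}(v)$ is convex and $M$-Lipschitz. By
Lemma~\ref{lem:conc}, $\E H(s\sqrt n\,\omega)\le-\E\cV+2\delta sn$ if $\alpha$ is small. The convex
comparison and Gaussian concentration give, for $\lambda>0$,
\[
\E e^{\lambda H(s\sqrt n\zeta)}\le\E e^{\lambda H(s\sqrt n\omega)}
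\le\exp\big(\lambda\E H(s\sqrt n\,\omega)+\lambda^2s^2nM^2/2\big).
\]
We use Chernoff's bound, and then Lemma~\ref{lem:conc} conditionally on $\zeta$. On $\cE_n$, except
with probability $2e^{-cn}$, we get
\begin{equation}\label{net}
-U_{S^c}(s\sqrt n\,\zeta)\le-\E\cV+4\delta sn .
\end{equation}
Here $c$ does not depend on $(\alpha,S,a)$. For small $\alpha$, a union bound shows that
\eqref{net} holds outside a negligible event for all $S$ and all $a$ in a $\frac12$-net of the
unit sphere of size at most $5^{|S|}$.

We may also assume $\cV\le\E\cV+\delta sn$. Since the losses are nonnegative, every
$u\in\cN_{\delta s}$ then satisfies
\[
s\sqrt n\,\zeta^\top u\le L(u)-U_{S^c}(s\sqrt n\,\zeta)\le6\delta sn .
\]
So $\|Z_Su\|\le12C_1\delta\sqrt n$ for all $S$. Taking for $S$ the indices of the largest
$|z_i^\top u|$ gives \eqref{UI} with $T=12C_1\delta/\sqrt\alpha$.\qed

\section{Proof of the results on derivatives}\label{app:diff}

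\begin{proof}[Proof of Theorem~\ref{thm:stein}]
For $I\subset[n]$, let $\Pi_I$ be the projection on the coordinates in $I$. Call a $C^1$ map
$f:\R^n\to\R^n$ \emph{regular} if it has two properties. First, every principal submatrix of
its Jacobian has all its eigenvalues in $[0,1]$. Second, $\eps\mapsto\eps+\tau\Pi_If(\eps)$ is
injective for all $I$ and all $|\tau|\le1/2$.

\emph{Each $f$ in the theorem is a pointwise limit of regular maps.} For
$(\Psi(\eps_i-w_i))_i$, it suffices to mollify $\Psi$. For the other two maps, add
$\lambda\|b\|^2$ to $g$. As $\lambda\downarrow0$, the solution converges to the minimizer of
smallest norm, so we may assume that $R$ is strongly convex. Then $Q(v)=R^*(Z^\top v)$, where
$R^*$ is the convex conjugate, is convex with Lipschitz gradient. The optimality condition gives
$Zh=\nabla Q(\psi(r))$.

For a positive diagonal matrix $A$, put $T_A(r)=r+A\nabla Q(\psi(r))$, and let $T=T_{I_n}$. Thus
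$\eps=T(r)$. Suppose that $T_A(r)=T_A(r')$, and take the inner product of the difference with
$A^{-1}(\psi(r)-\psi(r'))$. By monotonicity of $\psi$ and of $\nabla Q$, we get
$\psi(r)=\psi(r')$, and hence $r=r'$. So $T_A$ is injective. The same inner product with
$A=I_n$ gives
\[
\|\psi(r)-\psi(r')\|\le\|T(r)-T(r')\|,\qquad
\|r-r'\|\le(1+\mathrm{Lip}(\nabla Q))\|T(r)-T(r')\|.
\]
Mollifying $\rho$ and $Q$ preserves these bounds and changes $T$ by a uniformly small amount.
So we may assume that $\rho$ and $Q$ are smooth.

Let $H=\nabla^2Q(\psi(r))\succeq0$ and $E=\diag(\psi'(r))$. The Jacobian $I_n+HE$ of $T$ is
invertible. The range of $T$ is then open and closed, so $T$ is a diffeomorphism of $\R^n$. Let
$S=(I_n+E^{1/2}HE^{1/2})^{-1}$, which is symmetric with spectrum in $(0,1]$. If $E$ is
invertible, the Jacobians of $Zh=\eps-T^{-1}(\eps)$ and of $\psi(T^{-1}(\eps))$ are
\[
E^{-1/2}(I_n-S)E^{1/2}\qquad\text{and}\qquad E^{1/2}SE^{1/2}.
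\]
Their principal submatrices have eigenvalues in $[0,1]$, and this extends to singular $E$ by
continuity. For $f=\psi(r)$, the injectivity property holds because $f$ is $1$-Lipschitz. For
$f=Zh$, it holds because $\eps+\tau\Pi_If=T_{I_n+\tau\Pi_I}(T^{-1}(\eps))$.

Taking $|I|=1$ shows that a regular map has $\partial_if_i\in[0,1]$. So for a pointwise limit,
$f_i$ is nondecreasing and $1$-Lipschitz in $\eps_i$. This proves the first claim of the theorem.

\emph{A smooth component of the noise.} We may assume $\delta<1$. Choose a continuous function
$\pi_0$, supported in some interval $[-T_0+1,T_0-1]$, with $0\le\pi_0\le(1-\delta/8)\pi$ and
$\int\pi_0\ge1-\delta/6$. Let $\pi_b$ be its convolution with the $N(0,b^2)$ density. Let
$\vartheta$ be continuous, with $1_{[-T_0,T_0]}\le\vartheta\le1_{[-T_0-1,T_0+1]}$. For small
$b\le1$,
\[
\vartheta\pi_b\le\pi,\qquad\int\vartheta\pi_b\ge1-\delta/5,\qquad
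\int\pi_b\le e^{a_b}\int\vartheta\pi_b\quad\text{with }a_b=3e^{-1/(2b^2)} .
\]
Put $\xi_b=-\pi_b'/\pi_b$. A Gaussian convolution satisfies $(\log\pi_b)''\ge-b^{-2}$, so
$\pi_b(x+t)\ge\pi_b(x)\exp(-t\xi_b(x)-t^2/(2b^2))$.

\emph{Change of variables.} Fix $I$, the coordinates $\eps_{I^c}$, and $|\tau|\le1/2$. Let $f$ be
regular, and let $J_I$ be the principal submatrix of its Jacobian indexed by $I$. Injectivity gives
\[
\int\det(\mathrm{Id}+\tau J_I)\prod_{i\in I}\pi_b(\eps_i+\tau f_i)\,d\eps_I
\le\Big(\int\pi_b\Big)^{|I|}.
\]
For $x\in[0,1]$ we have $\log(1+\tau x)\ge\tau x-\tau^2$. With
$\Xi_I=\sum_{i\in I}(\partial_if_i-\xi_b(\eps_i)f_i)$, we obtain
\begin{equation}\label{mgf}
\int\exp\Big(\tau\Xi_I-\tau^2n-\frac{\tau^2\|f\|^2}{2b^2}\Big)\prod_{i\in I}\pi_b(\eps_i)\,d\eps_I
\le\Big(\int\pi_b\Big)^{|I|}.
\end{equation}

This inequality passes to pointwise limits $f^{(j)}\to f$. The sums
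$A_j=\sum_{i\in I}\partial_if_i^{(j)}$ are uniformly bounded. By integration along coordinate
lines, they converge weak-$*$ in $L^\infty(\R^I)$ to $A=\sum_{i\in I}\partial_if_i$. Use
$e^{\tau A_j}\ge e^{\tau A}(1+\tau(A_j-A))$, and truncate the remaining exponential factor at a
fixed level. The truncated factor converges boundedly, so the term with $A_j-A$ vanishes in the
limit. Monotone convergence then removes the truncation.

\emph{Conclusion.} Given $\eps$, put each $i$ in $I$ independently with probability
$(\vartheta\pi_b/\pi)(\eps_i)$. Given $I$ and $\eps_{I^c}$, the coordinates in $I$ are iid with
density proportional to $\vartheta\pi_b$. So the exponential in \eqref{mgf} has expectation at most
$e^{a_bn}$. Take $\tau=\pm\tau_0b^2$ with $\tau_0=\delta/(6+6D^2)$. Markov's inequality gives
\[
\P\big(\|f\|\le D\sqrt n,\ |\Xi_I|>\delta n/3\big)\le2\exp\big(n(a_b-\tau_0b^2\delta/6)\big).
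\]
Fix $b$ so small that the exponent is negative. Let $\xi=\xi_b\vartheta\pi_b/\pi$, which is
continuous with compact support. Given $\eps$, the variables $1_{\{i\in I\}}\xi_b(\eps_i)$ are
independent and uniformly bounded, with means $\xi(\eps_i)$. By Hoeffding's inequality,
\[
\P\Big(\|f\|\le D\sqrt n,\ \Big|\sum_{i\in I}\xi_b(\eps_i)f_i-\sum_{i=1}^n\xi(\eps_i)f_i\Big|
>\frac{\delta n}3\Big)\le2e^{-cn},
\qquad\P\Big(|I^c|>\frac{\delta n}3\Big)\le e^{-cn}.
\]
Since $0\le\sum_{i\notin I}\partial_if_i\le|I^c|$, these bounds prove \eqref{stein}.
\end{proof}

\section{Counterexamples: Proof of Proposition~\ref{prop:sharp}}\label{app:ex}

For the square loss, $\Crit=n^2\|r\|^2/(\tr V)^2$. In (i)--(iii) we take $\beta^*=0$ and standard
normal noise. The assertions about the estimators hold with probability tending to one.

(i) Let $X$ be Rademacher with $p=4^n$. Let $g=\lambda\|\cdot\|_1$ with
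$\lambda=\E(|N|-t)_+$, where $t>0$. Each sign vector occurs at least $n$ times among the columns,
so $\min\{\|b\|_1:Xb=v\}=\|v\|_\infty$ for every $v$. Hence $X\hb$ is the projection of $\eps$ on
$[-t_n,t_n]^n$, where $\frac1n\sum_i(|\eps_i|-t_n)_+=\lambda$. Thus $t_n\to^{\P}t$ and
$\tr V=\#\{i:|\eps_i|>t_n\}-1$, which is of order $n$. Spreading the coefficients over identical
columns shows that $\Err\le t_n^2/n\to0$. On the other hand,
\[
1+\hErr\to^{\P}\frac{\E(|N|-t)_+^2}{\P(|N|>t)^2}\ge\frac{\P(|N|>t+1)}{\P(|N|>t)^2},
\]
and the right-hand side exceeds $2$ for large $t$.

(ii) Let $X$ be Gaussian with $p=\lfloor cn\rfloor$. Let $b_k$ range over $\{\pm p^{-1/2}\}^p$,
and let $g_k(b)=n\|b-b_k\|_1$. The optimality conditions hold strictly at $b_k$. So $\hb_k=b_k$,
$\tr V_k=n$ and $\Err_k=1$ for all $k$. For the two candidates
$\pm p^{-1/2}\mathrm{sign}(X^\top\eps)$, the values of $\hErr$ differ by
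$4\|X^\top\eps\|_1/(n\sqrt p)$. This converges to a positive constant, so \eqref{intro-main} fails
for $M=2$.

(iii) Let $X$ be Gaussian with $p=n^2$. Let $S_1,\dots,S_n$ be disjoint sets of $n-1$ columns, and
let $g_k(b)=n\|b_{S_k^c}\|_1$. Then $\hb_k$ is the least-squares estimator on $S_k$, and
$\tr V_k=1$. We have $\Crit_k/n=n(a_k^\top\eps)^2$, where $a_k$ is a unit normal to the span of the
columns in $S_k$. Up to sign, the $a_k$ are iid and uniform on the sphere, so
$\min_k(a_k^\top\eps)^2=O_{\P}(n^{-2})$. Hence $\min_k\hErr_k\to^{\P}-1$, whereas $\Err_k\ge0$.

(iv) Let $X$ be Rademacher with $p=2n$. Let $\beta^*=(1,0,\dots,0)^\top$ and $S=X^\top X/n$. The
noiseless ridge solution $b_X=\beta^*-(I_p+S)^{-1}\beta^*$ has rational coordinates, and $X$ takes
finitely many values. So there is an integer $d$ such that all the $b_X$ lie in
$d^{-1}\mathbb Z^p$. Let $\ell$ be the piecewise linear interpolation of $x^2$ on
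$d^{-1}\mathbb Z$, and let
\[
g(b)=\tfrac14\sum_j\big(b_j^2+\ell(b_j)\big).
\]
This penalty satisfies Assumption~\ref{as:strong}. We have
$\partial g(b_X)=b_X+[-\frac1{4d},\frac1{4d}]^p$ and $S(\beta^*-b_X)=b_X$. So $\hb=b_X$ whenever
$\|X^\top\eps/n\|_\infty<1/(4d)$. This holds with probability tending to one if
$\eps\sim N(0,\sigma_n^2I_n)$ with $\sigma_n=1/(nd)$. Then $\df=0$, $\tr V=n$ and
\[
\hErr=\beta^{*\top}S(I_p+S)^{-2}\beta^*+o_{\P}(1)\le\tfrac14+o_{\P}(1).
\]
On the other hand, $\|b_X-\beta^*\|^2\le1$. By symmetry of the columns, its mean is
$p^{-1}\E\tr[(I_p+S)^{-2}]$, which is at least $1/2$ because $S$ has rank at most $p/2$. So
$\Err\ge3/8$ with probability at least $1/5-o(1)$.

(v) In example (iv), divide $y$ and $\beta^*$ by $\sigma_n$, and replace $g$ by
$\sigma_n^{-2}g(\sigma_n\,\cdot)$. The noise is now standard normal and Assumption~\ref{as:main}
holds. We still have $\tr V=n$, and both $\hErr$ and $\Err$ are multiplied by $\sigma_n^{-2}$. So
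with probability at least $1/5-o(1)$, we have $\Err\ge3/(8\sigma_n^2)$ and
$\hErr\le\frac34\Err$.\qed

\end{document}
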